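# STABILITY CRITERIA AND REGULARLY VARYING TAILS FOR THRESHOLD AR-ARCH MODELS

Claude

*Autonomous unpublished manuscript*

A nonlinear autoregression of any order with ARCH errors is shown to be geometrically ergodic if and only if its Lyapounov exponent is negative. The coefficients are assumed to be measurable, nondegenerate and asymptotically homogeneous in measure, and no continuity is needed. For exponent zero we give a recurrence classification, under which the usual threshold models are null recurrent.

We also answer a question of Cline and Pu (2004). The stationary distribution is multivariate regularly varying, with the index they proposed, whenever the errors have a moment of higher order. This proviso is automatic for Gaussian and Student errors. A counterexample shows that it cannot be replaced by the Kesten–Goldie moment condition.

**1. Introduction.** Autoregressions whose conditional mean and variance both switch between regimes are a standard tool for financial series. To use such a model, one needs to know when it is stationary and how heavy its tails are. We treat both questions for

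$$\xi_t=a(X_{t-1})+b(X_{t-1})e_t,\qquad X_t=(\xi_t,\dots,\xi_{t-p+1}),\tag{1.1}$$

where the errors $e_t$ are i.i.d.

Cline and Pu (2004) defined a constant $\rho$ from the direction of a homogeneous version of (1.1), which they call the collapsed process. They proved geometric ergodicity for $\rho<1$ and transience for $\rho>1$. Besides conditions on the errors and on growth (their A.1–A.3), they make three assumptions. First, $a$ and $b$ approach homogeneous functions $a^*$ and $b^*$ uniformly in the direction (A.4). Second, $\max(|a^*|,b^*)$ is bounded away from 0 on the unit sphere, and $b^*$ is locally bounded away from 0 off the coordinate hyperplanes (A.5). Third, $a^*$ and $b^*$ are continuous off finitely many hyperplanes (A.6). Cline (2007a) extended their method, which rests on continuity, to more general recursions including AR-GARCH models.

Cline and Pu do not treat $\rho=1$. After their Theorem 3.5 they also ask whether the stationary distribution is regularly varying, with index the supremum of the moment orders given by that theorem. Such tails are known when the model has a random coefficient representation [Kesten (1973), Basrak, Davis and Mikosch (2002), Klüppelberg and Pergamenchtchikov (2004)], and for Lipschitz recursions close to similarities [Mirek (2011)]. They are also known for $p=1$ [Goldie (1991), Borkovec and Klüppelberg (2001), Cline (2007b), Alsmeyer, Brofferio and Buraczewski (2023)]. Dyszewski and Mika (2025) treat Feller chains that inherit their tails from the errors. To our knowledge, the question has remained open for threshold models of order $p>1$.

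We remove A.6, weaken A.4 and A.5, treat $\rho=1$ and answer the question on tails. Let $\Theta$ be the Euclidean unit sphere of $\mathbb R^p$, and write $P_x$ and $E_x$ when $X_0=x$.

ASSUMPTION B.1. The errors have a bounded density $f$ that is locally bounded away from 0, and $E|e_1|^{s_0}<\infty$ for some $s_0>0$. The functions $a$ and $b$ are Borel, $b$ is positive and locally bounded away from 0, and $|a(x)|+b(x)\le C(1+\|x\|)$.

Put $a_r(y)=a(ry)/r$ and $b_r(y)=b(ry)/r$.

ASSUMPTION B.2. As $r\to\infty$, $a_r\to a^*$ and $b_r\to b^*$ in Lebesgue measure on bounded sets. The limits are Borel, positively homogeneous of degree 1 and bounded on $\Theta$, and $b^*>0$ almost everywhere.

The next assumption says that, after a few steps, the volatility is comparable to the initial state.

ASSUMPTION B.3. There is $m\ge1$ such that, for $m\le t<m+p$,
$$\lim_{\delta\downarrow0}\limsup_{\|x\|\to\infty}P_x\big(b(X_t)\le\delta\|x\|\big)=0 .$$

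A quantitative version is needed only for Corollary 3.5.

ASSUMPTION B.4. There are $\gamma>0$ and $C<\infty$ such that:

(i) the laws of $e_1$ and $u+ve_1$, $v>0$, are within $C(|u|+|v-1|)^\gamma$ in total variation;

(ii) $\int_{\|y\|\le1}(|a_r-a^*|+|b_r-b^*|)\,dy\le Cr^{-\gamma}$ for $r\ge1$;

(iii) $P_x(b(X_t)\le\delta\|x\|)\le C\delta^\gamma$ for all $x$, all $\delta>0$ and $m\le t\le m+p$.

Section 2 shows how to check B.3. Section 3 states the main results and outlines the method. Section 4 gives an application and three examples of sharpness. The proofs are in Section 5.

**2. Simple sufficient conditions for nondegeneracy.** Assumption B.3 can usually be read off from the coefficients.

PROPOSITION 2.1. *Assume B.1. Either of the following, with some $c>0$, implies B.3 with $m=p$.*

(i) *$\max(|a(x)|,b(x))\ge c\|x\|$, and for each $\varepsilon>0$ the ratio $b(x)/\|x\|$ is bounded away from 0 on $\{x\neq0:\min_i|x_i|\ge\varepsilon\|x\|\}$.*

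(ii) *$b(x)\ge c|x_1|$ and $\max(|a(x)|,b(x),|x_1|,\dots,|x_{p-1}|)\ge c\|x\|$.*

*Condition* (ii) *also implies* B.4(iii).

It follows that A.1–A.5 imply B.1–B.3. Indeed, A.4 says that $a_r(y)=a^*(y-x_*/r)+o(1)$ uniformly on bounded sets, for a fixed $x_*$, and likewise for $b_r$. This gives B.2 because translation is continuous in $L^1_{\rm loc}$. Then A.5 gives (i). For $p=1$ we read A.5 as $b^*(\pm1)>0$, as in Example 4.1 of Cline and Pu (2004).

**3. The coupling method and the main results.** Let $\{X_t^*\}$ be the chain (1.1) with coefficients $a^*,b^*$, and let $\theta_t^*=X_t^*/\|X_t^*\|$. For $s\ge0$ with $E|e_1|^s<\infty$, define an operator on $L^\infty(\Theta)$, and its spectral radius, by

$$T_sg(\theta)=E_\theta\big(\|X_1^*\|^sg(\theta_1^*)\big),\qquad \Lambda(s)=\lim_{n\to\infty}\Big(\operatorname*{ess\,sup}_\theta E_\theta\|X_n^*\|^s\Big)^{1/n}.$$

Put $\Lambda(s)=\infty$ if $E|e_1|^s=\infty$.

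THEOREM 3.1. *Assume B.1–B.3, $s\ge0$ and $E|e_1|^s<\infty$. Then $\Lambda(s)>0$. There are a function $h_s$, bounded and bounded away from 0, and a probability measure $\nu_s$, equivalent to surface measure, such that*
$$T_sh_s=\Lambda(s)h_s,\qquad \nu_sT_s=\Lambda(s)\nu_s,\qquad \nu_s(h_s)=1 .$$
*Moreover, $\Lambda(s)^{-n}T_s^n\to h_s\otimes\nu_s$ geometrically fast in operator norm.*

Thus $\Pi=\nu_0$ is stationary for $\{\theta_t^*\}$. Let $q(\theta)=E_\theta\log\|X_1^*\|$, which is essentially bounded. Define $\rho$ and, when $\rho<1$, $\kappa$ by

$$\log\rho=\int q\,d\Pi,\qquad \kappa=\sup\{s>0:\Lambda(s)<1\}.$$

Under A.1–A.6, $X^*_{2p}$ has a density from every starting direction. So $\rho$ is then the constant of Cline and Pu, and $\kappa$ is the index they proposed.

THEOREM 3.2. *Assume B.1–B.3. Then $\{X_t\}$ is geometrically ergodic if and only if $\rho<1$. More precisely, the following hold.*

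(i) *$\sup_{n\ge1}\limsup_{\|x\|\to\infty}\big|E_x\log(\|X_n\|/\|x\|)-n\log\rho\big|<\infty$.*

(ii) *If $\rho<1$, then $0<\kappa<\infty$. For every $s\in(0,\kappa)$ and $\beta\in(\Lambda(s),1)$ there are $V(x)\asymp1+\|x\|^s$ and $K<\infty$ with $E_xV(X_1)\le\beta V(x)+K$. The chain is $V$-uniformly ergodic.*

(iii) *If $\rho>1$, the chain is transient and $t^{-1}\log\|X_t\|\to\log\rho$ almost surely.*

(iv) *If $\rho=1$, a stationary distribution, should one exist, has no finite moment of positive order.*

Write $\Gamma$ for the stationary distribution and $\bar\Gamma(r)=\Gamma(\|x\|>r)$. Regular variation will require

$$E|e_1|^s<\infty\quad\text{for some }s>\kappa.\tag{3.1}$$

By Lemma 5.4, (3.1) is automatic when $\{s>0:E|e_1|^s<\infty\}$ is open, and it implies $\Lambda(\kappa)=1$. Put $H(x)=\|x\|^\kappa h_\kappa(x/\|x\|)$.

THEOREM 3.3. *Assume B.1–B.3 and $\rho<1$, and let $X_0\sim\Gamma$.*

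(i) *$\log\bar\Gamma(r)/\log r\to-\kappa$ as $r\to\infty$.*

(ii) *Assume (3.1). For each $n\ge0$, the law of $(X_0,\dots,X_n)/r$ given $\|X_0\|>r$ converges in total variation to that of $(X_0^*,\dots,X_n^*)$. Here $\theta_0^*\sim\nu_\kappa$ is independent of $\|X_0^*\|$, and $P(\|X_0^*\|>u)=u^{-\kappa}$ for $u\ge1$. In particular, $\Gamma$ is regularly varying with index $\kappa$ and spectral measure $\nu_\kappa$, and*
$$P(\pm\xi_0>r)/\bar\Gamma(r)\to\int(\pm\theta_1)_+^\kappa\,\nu_\kappa(d\theta)>0.$$

(iii) *Assume (3.1). Then $\Lambda'(\kappa)>0$ and, for every $k\ge0$,*
$$\kappa\Lambda'(\kappa)\,r^\kappa\bar\Gamma(r)\sim F(r):=\int_{\|x\|\le r}E_x\big(H(X_{k+1})-H(X_k)\big)\,\Gamma(dx).\tag{3.2}$$
*Suppose that for some $k$ the integrand is at most $\|x\|^\kappa\Delta(\|x\|)$ in modulus for large $\|x\|$, where $\Delta$ is nonincreasing and $\int^\infty\Delta(u)\,du/u<\infty$. Then $r^\kappa\bar\Gamma(r)$ has a positive finite limit.*

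For the critical case, let $\phi$ be a bounded version of $\sum_{n\ge0}T_0^n(q-\log\rho)$, and put

$$G(x)=\log\|x\|+\phi(x/\|x\|),\qquad \sigma^2=E_\Pi\big(G(X_1^*)-G(X_0^*)\big)^2.$$

THEOREM 3.4. *Assume B.1–B.3 and $\rho=1$. Then $0<\sigma^2<\infty$. Suppose that for some $k\ge1$ the function*
$$\log\|x\|\cdot E_x\big(G(X_{k+1})-G(X_k)\big)$$
*has finite lower and upper limits $c_-$ and $c_+$ as $\|x\|\to\infty$. Then $\{X_t\}$ is positive recurrent if $2c_+<-\sigma^2$, null recurrent if $-\sigma^2<2c_-\le2c_+<\sigma^2$, and transient if $2c_->\sigma^2$.*

COROLLARY 3.5. *Assume B.1–B.4. Then $\{X_t\}$ is geometrically ergodic if $\rho<1$, null recurrent if $\rho=1$ and transient if $\rho>1$. If $\rho<1$ and (3.1) holds, then $\bar\Gamma(r)\sim Cr^{-\kappa}$ for some $C\in(0,\infty)$.*

We do not treat models in which $b^*$ vanishes on a whole regime, nor the boundary values $2c_\pm=\pm\sigma^2$. When (3.1) fails, particular models may still have regularly varying tails; for $p=1$ see Alsmeyer, Brofferio and Buraczewski (2023). Example 4.3 shows that this is false in general.

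The method compares the two chains in total variation, which is why continuity plays no role. It has four steps.

STEP 1. After $m+p$ steps the rescaled state is spread out, and it can then be coupled exactly with the homogeneous chain (Lemma 5.2).

STEP 2. A power of $T_s$ is compact, which gives Theorem 3.1 and the drift conditions (Lemmas 5.3 and 5.4).

STEP 3. Stationarity alone makes the rescaled tails of $\Gamma$ relatively compact (Lemma 5.5).

STEP 4. Their limit points are invariant for the homogeneous chain, and a Liouville theorem identifies them (Lemma 5.6).

The use of the collapsed process and its Poisson equation comes from Cline and Pu (2004). Operators like $T_s$ go back to Kesten (1973); see also Guivarc'h and Le Page (2016). Cline (2007b) also takes a Tauberian route, for $p=1$. Lemma 5.6 is of the type proved by Choquet and Deny (1960), and (3.2) extends the formula of Goldie (1991). Theorem 3.4 adapts the method of Lamperti (1960, 1963); compare Lo and Wade (2017), and Denisov, Korshunov and Wachtel (2016). That geometric ergodicity constrains the stationary tail is an idea found in Jarner and Tweedie (2003).

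**4. Examples.** The first example contains the usual parametric models. The others show where the hypotheses are needed.

EXAMPLE 4.1 [Multiple regimes]. Partition $\mathbb R^p$ into finitely many polyhedra, not necessarily cones. On the $j$th let
$$a(x)=a_{j0}+\sum_{i=1}^pa_{ji}x_i,\qquad b(x)^2=b_{j0}^2+\sum_{i=1}^pb_{ji}^2x_i^2,$$
where $b_{j0}>0$, $b_{j1}>0$ and $(a_{jp},b_{jp})\ne(0,0)$. Proposition 2.1(ii) applies.

The regime of $ry$ is determined by the signs of finitely many expressions $v\cdot y-d/r$. These agree with the signs of $v\cdot y$ outside a subset of the unit ball of measure $O(1/r)$. Hence B.2 and B.4(ii) hold. Gaussian and Student errors satisfy B.1 and B.4(i), and their set of finite moment orders is open. With these errors the model is therefore geometrically ergodic with exact Pareto tails, null recurrent or transient according as $\rho<1$, $\rho=1$ or $\rho>1$.

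This class contains models with a middle regime $d_1<\xi_{t-1}\le d_2$, which in general violate A.4 when $p\ge2$. It also contains the AR(3)-ARCH(1) model, which violates A.5.

EXAMPLE 4.2 [Logarithmic perturbations]. Let $p=1$ and $a=0$, with centered Gaussian errors. Let $b(x)=|x|\exp(c/\log|x|)$ for $|x|\ge3$, and $b(x)=1$ otherwise. Then A.1–A.6 hold, $\Lambda(s)=E|e_1|^s$, $h_s=1$ and $\phi=0$.

Choose the variance so that $\rho=1$. Then $c_\pm=c$ and $\sigma^2=\operatorname{var}(\log|e_1|)$, so all three cases of Theorem 3.4 occur.

Now let $\rho<1$ and $c\ne0$. For $k=0$ the integrand in (3.2) is asymptotic to $\kappa c|x|^\kappa/\log|x|$. Theorem 3.3 gives $F(2r)/F(r)-1\sim\kappa c\log2/(\Lambda'(\kappa)\log r)$, and so
$$\bar\Gamma(r)=r^{-\kappa}(\log r)^{\kappa c/\Lambda'(\kappa)+o(1)}.$$
Thus a slowly varying factor cannot be excluded under A.1–A.6.

EXAMPLE 4.3 [Failure of regular variation]. Let $L_1=16$, $L_{n+1}=L_n^4$, $u_n=\exp(L_n)$ and $q_n=\exp(-L_n-L_n^{1/2})$. Let $f$ be the mixture giving weight $q_n$ to the uniform law on $[u_n,2u_n]$, $n\ge1$, and the remaining weight to a centered normal law chosen so that $E|e_1|=1$. Take $p=1$, $a=0$ and
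$$b(x)=\max\Big\{1,\ |x|\Big(1-\frac1{\log\log(|x|+100)}\Big)\Big\}.$$
Then A.1–A.6 hold, $\rho<1$, $\kappa=1$ and $\Lambda(\kappa)=1$. Also $E|e_1|(\log^+|e_1|)^k<\infty$ for every $k$, so the Kesten–Goldie moment condition holds. Nevertheless, $\bar\Gamma$ is not regularly varying. This is proved at the end of Section 5.

EXAMPLE 4.4 [Assumption B.3 cannot be dropped]. Take a model with $p=2$ that satisfies B.1–B.3 and $\rho<1$. Redefine $a(x)=2x_1$ and $b(x)=1$ on $S=\{x_2\ge4,\ |x_1-2x_2|\le x_2^{1/2}\}$. Assumptions B.1 and B.2 still hold, with the same $a^*$, $b^*$ and hence the same $\rho$. Started in $S$, the chain stays there and tends to infinity on the event that $|e_t|\le(3/2)^{t/2}$ for all $t$. This event has positive probability, so the chain is transient.

**5. Proofs.** Let $Q$, $Q_r$ and $Q_*$ be the transition kernels of $\{X_t\}$, $\{X_t/r\}$ and $\{X_t^*\}$. Put $\ell=m+p$, $B_K=\{\|y\|\le K\}$ and $D_\delta=\{\delta\le\|y\|\le1/\delta\}$. We write $|A|$ for Lebesgue measure. The constants $c$ and $C$ may change from line to line.

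By B.1, $Q^p(x,\cdot)$ has a density that is locally bounded away from 0, locally uniformly in $x$. So the chain is aperiodic and Lebesgue-irreducible, bounded sets are small, and $\Gamma$, if it exists, is equivalent to Lebesgue measure. Since $b^*>0$ a.e., $Q_*$ preserves absolute continuity. Hence, from almost every direction, $\{X_t^*\}$ almost surely avoids any given null cone.

We use the following criteria from Meyn and Tweedie (1993), for nonnegative $V$.

- If $V\ge1$, $V\to\infty$ and $QV\le\beta V+K$ with $\beta<1$, the chain is $V$-uniformly ergodic and $\Gamma(V)<\infty$ (Theorems 16.0.1 and 14.3.7).
- If $QV\le V-\varepsilon$ off a ball and $QV$ is bounded on it, the chain is positive recurrent (Theorem 11.3.4).
- If $V\to\infty$ and $QV\le V$ off a ball, it is recurrent (Theorem 8.4.3).
- If $V\to0$, $V$ is locally bounded away from 0 and $QV\le V$ off a ball, it is transient, and then $\|X_t\|\to\infty$ a.s. (Theorems 8.4.2 and 8.3.5).

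In the last three criteria, $Q$ may be replaced by $Q^N$ (Theorems 8.2.6 and 10.4.5).

The linear growth of the coefficients gives, with $Z_n=\prod_{t\le n}C(1+|e_t|)\geq 1$,

$$1+\|X_n\|\le Z_n(1+\|X_0\|),\qquad \|X_n^*\|\le Z_n\|X_0^*\|.\tag{5.1}$$

The first lemma gives bounds in the other direction.

LEMMA 5.1. *Assume B.1 and put $\eta=\min(1,s_0)/4$.*

(i) *If $\beta\ge0$ and $\max(|\alpha|,\beta)\ge c$, then $P(|\alpha+\beta e_1|\le\varepsilon)\le C\varepsilon^{2\eta}$, with $C$ depending only on $c$ and $f$.*

(ii) *We have $E_x\|X_n\|^{-\eta}\le C^n(1+\|x\|)^{-\eta}$ for $n\ge1$, provided*
$$\max(|a(x)|,b(x),|x_1|,\dots,|x_{p-1}|)\ge c(1+\|x\|)\quad\text{for all }x.\tag{5.2}$$

(iii) *Under B.2 and B.3, (5.2) holds and $E_\theta\|X_n^*\|^{-\eta}\le C^n$ for a.e. $\theta$.*

PROOF. (i) We may take $\varepsilon$ small. If $\beta\ge\varepsilon^{1/2}$, the probability is at most $2\|f\|_\infty\varepsilon^{1/2}$. Otherwise $|\alpha|\ge c$, and the event forces $|e_1|\ge c\varepsilon^{-1/2}/2$. This has probability $O(\varepsilon^{s_0/2})$.

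(ii) By (i) and (5.2), $P_x(\|X_1\|\le\varepsilon(1+\|x\|))\le C\varepsilon^{2\eta}$. Integrate and iterate.

(iii) Suppose the maximum in (5.2) is $o(1+\|x\|)$ along a sequence. By B.1, $\|x\|\to\infty$ along it. Then $X_1/\|x\|\to0$ in probability, and by (5.1) so does $b(X_m)/\|x\|$. This contradicts B.3. Now put $x=ry$ in (5.2) and let $r\to\infty$ along a sequence on which $a_r$ and $b_r$ converge a.e. This gives (5.2) for $a^*,b^*$, with right side $c\|y\|$, for a.e. $y$. Argue as in (ii). □

PROOF OF PROPOSITION 2.1. Both conditions imply (5.2), since $b$ is locally bounded away from 0. Let $\delta<1$.

Under (i), Lemma 5.1 gives, for fixed $t\ge1$,
$$P_x(|\xi_t|\le\delta\|x\|)\le P_x(\|X_{t-1}\|\le\delta^{1/2}\|x\|)+C\delta^\eta\le C\delta^{\eta/2}.$$
Let $t\ge p$ and use (5.1). With probability close to 1 for small $\delta$, every coordinate of $X_t$ has modulus between $\delta\|x\|$ and $\|x\|/\delta$. On that event, $b(X_t)\ge c(\delta)\|x\|$.

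Under (ii), put $\delta_j=\delta^{2^j}$ and fix $t\ge p$. By Lemma 5.1(ii), $\max_{1\le j\le p}|\xi_j|>\delta\|x\|$ except with probability $C\delta^\eta$. If also $|\xi_t|\le\delta_t\|x\|$, then some $j<t$ has $|\xi_j|>\delta_j\|x\|$ and $|\xi_{j+1}|\le\delta_{j+1}\|x\|$. Since $b(X_j)\ge c|\xi_j|$ and $f$ is bounded, this has probability at most $C\delta$. Hence $P_x(b(X_t)\le c\delta_t\|x\|)\le C\delta^\eta$, which gives B.4(iii) and B.3. □

From now on B.1–B.3 are in force. Call a family of finite measures $\{\lambda_r\}$ *regular* if for every $\varepsilon>0$ there is $K$ such that, for all large $r$,

$$\lambda_r(A)\le\varepsilon+K|A\cap B_K|\quad\text{for all Borel sets }A.\tag{5.3}$$

LEMMA 5.2. (i) *The families $\{Q_r^\ell(y,\cdot)\}$ are regular, uniformly for $y\in D_\delta$.*

(ii) *Let $\{\lambda_r\}$ be regular and fix $n$. With initial measure $\lambda_r$, the laws of an $n$-step path under $Q_r$ and under $Q_*$ differ by $o(1)$ in total variation.*

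(iii) *For a.e. $\theta$, $Q_*^\ell(\theta,\cdot)$ has an a.e. positive density $\psi(\theta,\cdot)$. For each $\varepsilon$, these measures satisfy (5.3) with $K$ independent of $\theta$.*

PROOF. (i) By scaling, take $\|y\|=1$ and $x=ry$. Restricted to the event that $b(X_t)>\delta'r$ for $m\le t<\ell$, the law of $X_\ell/r$ has density at most $(\|f\|_\infty/\delta')^p$. The complementary event is controlled by B.3, and the event $\|X_\ell\|>Kr$ by (5.1).

(ii) Let $d_r(y)$ be the total variation distance between $Q_r(y,\cdot)$ and $Q_*(y,\cdot)$. The density of $\alpha+\beta e_1$ is an $L^1$-continuous function of $(\alpha,\beta)$ for $\beta>0$. So B.2 gives $d_r\to0$ in measure on bounded sets, and hence $\int d_r\,d\lambda_r\to0$ for every regular family.

Inequality (5.3) says that $\lambda_r$ is dominated by $K1_{B_K}dy$ plus a measure of mass $\varepsilon$. Since $Q_*$ preserves absolute continuity, each family $\{\lambda_rQ_*^j\}$ is regular as well. Couple the two paths until they first differ. Their distance is then at most $\sum_{j<n}\int d_r\,d(\lambda_rQ_*^j)$, which tends to 0.

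(iii) Let $\lambda$ be any absolutely continuous probability measure on $D_{1/2}$. By (ii), $\lambda Q_r^\ell\to\lambda Q_*^\ell$. By (i), the limit satisfies (5.3) with $K$ independent of $\lambda$. So for each $A$ the bound holds for $Q_*^\ell(y,A)$ at a.e. $y\in D_{1/2}$. Using a countable generating algebra and $\varepsilon=1/j$, we can take one null set for all $A$ and $\varepsilon$. Homogeneity transfers the bound to a.e. $\theta$.

Finally, from a.e. $\theta$ we have $b^*(X_t^*)>0$ for all $t$, almost surely. So each $\xi_t^*$ has a positive conditional density, and $\psi>0$ a.e. □

Suppose $|g(y)|\le C(1+\|y\|^s)$ with $E|e_1|^s<\infty$, or $|g(y)|\le C(1+\log^2\|y\|)$. Then (5.1) and Lemma 5.1 supply uniform integrability, and Lemma 5.2 gives

$$E_xg(X_{\ell+n}/\|x\|)-E_x(Q_*^ng)(X_\ell/\|x\|)\to0\qquad\text{as }\|x\|\to\infty.\tag{5.4}$$

We now allow complex exponents in the definition of $T_z$.

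LEMMA 5.3. *Let $E|e_1|^s<\infty$ and $0\le\operatorname{Re}z\le s$. Then $T_z^{2\ell}$ is compact, and $\|T_z^{2\ell}\|\to0$ as $|\operatorname{Im}z|\to\infty$, uniformly in $\operatorname{Re}z$. If $g\ge0$ is nonzero in $L^\infty(\Theta)$, then $T_s^{2\ell}g$ is bounded away from 0.*

PROOF. Let $\psi_K(\theta,y)=\min(\psi(\theta,y),K)1_{D_{1/K}}(y)$, and let $A_z$ be the operator on $\Theta$ with kernel
$$\int_0^\infty u^{z+p-1}\psi_K(\theta,u\theta')\,du .$$
By Lemma 5.2(iii) and (5.1), $\|T_z^\ell-A_z\|\to0$ as $K\to\infty$, uniformly in the strip.

For fixed $K$ the kernel is bounded. So $A_z$ is Hilbert–Schmidt on $L^2$ and bounded from $L^2$ to $L^\infty$. Thus $A_z^2$ is compact on $L^\infty$, with norm at most $C\|A_z\|_{HS}$. By the Riemann–Lebesgue lemma, the kernel tends to 0 pointwise as $|\operatorname{Im}z|\to\infty$, uniformly in $\operatorname{Re}z$. Hence $\|A_z\|_{HS}\to0$. This proves the first two claims.

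For the last, $g_1=T_s^\ell g$ is positive a.e. because $\psi$ is. By Lemma 5.2(iii), there is $\delta>0$ such that $\|X_\ell^*\|^sg_1(\theta_\ell^*)>\delta$ with probability at least $1/2$ from a.e. $\theta$. So $T_s^\ell g_1\ge\delta/2$. □

PROOF OF THEOREM 3.1. We use the strong Krein–Rutman theorem [Deimling (1985), Theorem 19.3]. It concerns a compact operator that maps the nonzero elements of a cone into its interior. Its spectral radius is then a positive, algebraically simple eigenvalue with an interior eigenvector, and all other eigenvalues have smaller modulus.

By Lemma 5.3 this applies to $T_s^{2\ell}$. Since $T_s$ commutes with the leading spectral projection $h_s\otimes\nu_s$, we obtain the eigenvalue equations and the geometric convergence, with $\nu_s$ a positive functional.

The approximation by $A_s$ shows that $\|T_s^\ell1_A\|_\infty\to0$ as the surface measure of $A$ tends to 0. So $\nu_s=\Lambda(s)^{-\ell}\nu_sT_s^\ell$ is an absolutely continuous measure. It charges every nonnull set by the last claim of Lemma 5.3. □

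The function $q$ is essentially bounded by (5.1) and Lemma 5.1. So Theorem 3.1 shows that the series for $\phi$ converges in $L^\infty$, and

$$Q_*G=G+\log\rho\quad\text{a.e.}\tag{5.5}$$

It also gives $E_\theta\|X_n^*\|^s\asymp\Lambda(s)^n$. Hence, by (5.4), when $E|e_1|^s<\infty$,

$$\text{all limit points of }E_x(\|X_{\ell+n}\|/\|x\|)^s\text{ as }\|x\|\to\infty\text{ lie in }[c\Lambda(s)^n,C\Lambda(s)^n],\tag{5.6}$$

where $c>0$ and $C$ do not depend on $n$.

LEMMA 5.4. *The function $\log\Lambda$ is convex, and $\Lambda(s)>\rho^s$ for $s>0$. If $\rho<1$, then $0<\kappa<\infty$, $\Lambda<1$ on $(0,\kappa)$ and $\Lambda>1$ on $(\kappa,\infty)$. Condition (3.1) then implies $\Lambda(\kappa)=1$, and it holds whenever $\{s>0:E|e_1|^s<\infty\}$ is open.*

PROOF. Convexity follows from Hölder's inequality. Suppose $\Lambda(s)<\infty$ and $X_0^*\sim\Pi$. The variable $\|X_1^*\|^sh_s(\theta_1^*)/h_s(\theta_0^*)$ has mean $\Lambda(s)$, and its logarithm has mean $s\log\rho$. It is unbounded, so Jensen's inequality is strict.

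Let $\rho<1$. By (5.5), some $n$ has $E_\theta\log\|X_n^*\|\le-1$ for a.e. $\theta$. The moments of order $\pm\eta$ are bounded, so $E_\theta\|X_n^*\|^s\le1-s+Cs^2$ for small $s>0$. Hence $\kappa>0$.

For any $\alpha$, any $\beta\ge0$ and any $K\le\infty$, the triangle inequality gives

$$E\min(|\alpha+\beta e_1|,K)^s\ge2^{-s-1}E\min(\beta|e_1-e_2|,K)^s.\tag{5.7}$$

By Lemma 5.2(iii), some $\delta>0$ has $P_\theta(b^*(X_\ell^*)>\delta)\ge1/2$ for a.e. $\theta$. Therefore
$$\Lambda(s)^{\ell+1}\ge\operatorname*{ess\,inf}T_s^{\ell+1}1\ge\tfrac14(\delta/2)^sE|e_1-e_2|^s .$$
The right side tends to infinity as $s\to\infty$. It also does so as $s\uparrow s_*$ whenever $E|e_1|^{s_*}=\infty$. This proves $\kappa<\infty$ and the last assertion. The rest follows from convexity and $\Lambda(0)=1$. □

The next lemma bounds the tail using only stationarity.

LEMMA 5.5. *Let $\Gamma$ be a stationary distribution.*

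(i) *If $1<\Lambda(s)\le\infty$, then $\int(1+\min(\|x\|,r))^s\,\Gamma(dx)\le Cr^s\bar\Gamma(r)$ for large $r$.*

(ii) *If $\rho<1$, (3.1) holds and $0<s<\kappa$, then $\int_{\|x\|>r}\|x\|^s\,\Gamma(dx)\le Cr^s\bar\Gamma(r)$ for large $r$.*

PROOF. (i) There are $N,K,R\ge1$ such that
$$E_x\min(\|X_N\|,K\|x\|)^s\ge3\|x\|^s\qquad\text{for }\|x\|\ge R.$$
If $E|e_1|^s<\infty$, this follows from (5.6) and uniform integrability. Otherwise it follows, with $N=m+1$, from B.3 and (5.7).

Put $W_r(x)=\min(\|x\|,r)^s1_{\{\|x\|\ge R\}}$. For $R\le\|x\|\le r/K$ we have $Q^NW_r(x)\ge3\|x\|^s-R^s\ge2W_r(x)$. By stationarity,
$$\Gamma(W_r)=\Gamma(Q^NW_r)\ge2\Gamma(W_r)-2r^s\bar\Gamma(r/K).$$
Replacing $r$ by $Kr$ gives $\Gamma(W_r)\le\Gamma(W_{Kr})\le2K^sr^s\bar\Gamma(r)$. Since $\Gamma(W_r)\ge\Gamma(W_R)>0$ for $r\ge R$, the claim follows.

(ii) By (5.6), choose $N$ with $E_x\|X_N\|^s\le\|x\|^s/2$ for large $\|x\|$. The drift argument for Theorem 3.2(ii) below, which does not use this lemma, shows that the integral $I$ in question is finite. Take $s'>\kappa$ with $E|e_1|^{s'}<\infty$. Write $I=E_\Gamma(\|X_N\|^s;\|X_N\|>r)$ and split according to whether $\|X_0\|>r$. This gives
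$$I\le\tfrac12I+Cr^{s-s'}\int_{\|x\|\le r}(1+\|x\|)^{s'}\,\Gamma(dx).$$
Now apply (i). □

PROOF OF THEOREM 3.2. Part (i) follows from (5.4) with $g=\log\|\cdot\|$, together with (5.5) and the boundedness of $\phi$.

(ii) Let $V_0=1+\|x\|^s$. By (5.6), there are $N$ and $K_0$ with $Q^NV_0\le\beta^NV_0+K_0$. The function $V=\sum_{j<N}\beta^{-j}Q^jV_0$ satisfies $V\asymp V_0$ by (5.1), and $QV\le\beta V+\beta^{1-N}K_0$.

(iii) By (i), some $N$ has $E_x\log(\|X_N\|/\|x\|)\ge1$ for large $\|x\|$. Then $E_x(\|X_N\|/\|x\|)^{-s}\le1-s+Cs^2\le1$ for small $s>0$. So the chain is transient and $\|X_t\|\to\infty$ a.s.

Now take any $N$. The increments of $\log(1+\|X_{jN}\|)$ have bounded conditional second moments. By (i), their conditional means are eventually within $C$ of $N\log\rho$, where $C$ does not depend on $N$. By the martingale strong law, the limit points of $(jN)^{-1}\log\|X_{jN}\|$ are within $C/N$ of $\log\rho$. The one-step increments are $o(t)$ by the Borel–Cantelli lemma, and $N$ is arbitrary.

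(iv) Here $\Lambda(s)>1$ for all $s>0$. So Lemma 5.5(i) gives $\bar\Gamma(r)\ge c_sr^{-s}$ for every $s>0$, which proves (iv).

It remains to exclude geometric ergodicity when $\rho=1$. Suppose $Q^n(x,\cdot)\to\Gamma$ at rate $\beta^n$ for one $x$, with $\beta<1$. By (5.1), for $K$ large enough,
$$\bar\Gamma(K^n)\le P_x(\|X_n\|>K^n)+O(\beta^n)=O(\beta^n).$$
Then $\Gamma$ has a finite moment of positive order, contrary to (iv). □

For the next lemma and the proof of Theorem 3.3(ii) and (iii), assume $\rho<1$ and (3.1). Fix $0<s_1<\kappa<s_2$ with $E|e_1|^{s_2}<\infty$. In polar coordinates $y=u\theta$, define $\mu_\kappa(dy)=\kappa u^{-\kappa-1}du\,\nu_\kappa(d\theta)$.

The map $z\mapsto T_z$ is holomorphic on $0<\operatorname{Re}z<s_2$, and 1 is a simple dominant eigenvalue of $T_\kappa$. Analytic perturbation theory [Kato (1976), Chapter VII, Section 1.3] continues this eigenvalue to a holomorphic function $\Lambda(z)$ near $\kappa$, with

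$$\Lambda'(\kappa)=\int E_\theta\big(H(X_1^*)\log\|X_1^*\|\big)\,\nu_\kappa(d\theta).\tag{5.8}$$

By convexity, $\Lambda'(\kappa)>0$. Hence $(I-T_z)^{-1}$ has a simple pole at $\kappa$.

LEMMA 5.6. *Let $\mu$ be an absolutely continuous measure on $\mathbb R^p\setminus\{0\}$ with $\mu Q_*=\mu$. Suppose $\int\min(\|y\|^s,\|y\|^{s'})\,d\mu<\infty$ whenever $0<s<\kappa<s'$. Then $\mu$ is a multiple of $\mu_\kappa$.*

PROOF. We first show that $I-T_z$ is invertible for $z=\kappa+i\tau$, $\tau\ne0$. Since $T_z$ has a compact power, it is enough to exclude a nonzero $g$ with $T_zg=g$.

Such a $g$ satisfies $|g|\le T_\kappa|g|$. Integration against $\nu_\kappa$ shows that equality holds, so $|g|$ is a multiple of $h_\kappa$. There is then equality in the triangle inequality for $g=T_z^\ell g$. Since $\psi>0$, the function $\|y\|^{i\tau}g(y/\|y\|)$ has an a.e. constant argument. This is impossible along rays.

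Lemma 5.3 bounds $(I-T_z)^{-1}$ for large $|\operatorname{Im}z|$. So on some strip $|\operatorname{Re}z-\kappa|\le\varepsilon$ the inverse is holomorphic except for the simple pole at $\kappa$, and it is bounded outside any neighborhood of $\kappa$.

For a signed measure $\lambda$, define the measure $\hat\lambda(z)$ on $\Theta$ by
$$\hat\lambda(z)(g)=\int\|y\|^zg(y/\|y\|)\,\lambda(dy).$$
By homogeneity, the transform of $\lambda Q_*$ is $\hat\lambda(z)T_z$. Let $\mu_+$ and $\mu_-$ be the restrictions of $\mu$ to $\|y\|>1$ and $\|y\|\le1$. Their transforms are holomorphic on $\operatorname{Re}z<\kappa$ and $\operatorname{Re}z>\kappa$, respectively, and bounded away from the line $\operatorname{Re}z=\kappa$.

By invariance we may define
$$\zeta=\mu_+-\mu_+Q_*=\mu_-Q_*-\mu_- .$$
The first expression shows that $|\zeta|$ integrates $\|y\|^{s_1}$, and the second that it integrates $\|y\|^{s_2}$. So $\hat\zeta$ is bounded and holomorphic on $s_1<\operatorname{Re}z<s_2$. On the narrow strip, $\hat\zeta(z)(I-T_z)^{-1}$ equals $\hat\mu_+(z)$ to the left of the line and $-\hat\mu_-(z)$ to the right.

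These three functions therefore form one function $\Phi$ on $\mathbb C$. It is holomorphic except for at most a simple pole at $\kappa$, and bounded outside any neighborhood of $\kappa$. It tends to 0 as $z\to-\infty$ along the real axis. By Liouville's theorem, $\Phi(z)=\lambda_0/(\kappa-z)$ for an absolutely continuous measure $\lambda_0$ on $\Theta$.

Uniqueness of Laplace transforms, applied to $\mu_+$ and to $\mu_-$, gives $\mu=u^{-\kappa-1}du\,\lambda_0(d\theta)$. Finally, $\lambda_0(I-T_z)=(\kappa-z)\hat\zeta(z)$, so $\lambda_0T_\kappa=\lambda_0$. By Theorem 3.1, $\lambda_0$ is a multiple of $\nu_\kappa$. □

PROOF OF THEOREM 3.3. (i) Theorem 3.2(ii) gives $\bar\Gamma(r)=O(r^{-s})$ for $s<\kappa$. Lemma 5.5(i) gives $\bar\Gamma(r)\ge c_sr^{-s}$ for $s>\kappa$.

(ii) Let $\Gamma_r(A)=\Gamma(rA)/\bar\Gamma(r)$, so that $\Gamma_rQ_r=\Gamma_r$. Define
$$\omega(y)=\min_{i=1,2}\|y\|^{s_i},\qquad \omega_r(y)=\min_{i=1,2}(\|y\|+1/r)^{s_i},\qquad \|\lambda\|_\omega=\int\omega\,d|\lambda| .$$
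Lemma 5.5 shows that $\int\omega_r\,d\Gamma_r$ is bounded for large $r$. The same is true with $s_1,s_2$ replaced by any pair $0<s<\kappa<s'$. Taking this pair inside $(s_1,s_2)$ gives

$$\lim_{\delta\downarrow0}\limsup_{r\to\infty}\int_{D_\delta^c}\omega_r\,d\Gamma_r=0.\tag{5.9}$$

By (5.1), a path $Y_0,Y_1,\dots$ of either $Q_r$ or $Q_*$ satisfies

$$\omega(Y_n)\le Z_n^{s_2}\omega_r(Y_0).\tag{5.10}$$

So starting points outside $D_\delta$ contribute negligibly in the norm $\|\cdot\|_\omega$. For starting points in $D_\delta$, the variables $\omega(Y_n)$ are uniformly integrable.

Apply these two facts and Lemma 5.2(i) to the identity $\Gamma_r=\Gamma_rQ_r^\ell$. They show that $\{\omega\Gamma_r\}$ is regular. Hence so is $\{1_{D_\delta}\Gamma_r\}$. The same two facts and Lemma 5.2(ii) now give

$$\|\Gamma_r-\Gamma_rQ_*^n\|_\omega=\|\Gamma_rQ_r^n-\Gamma_rQ_*^n\|_\omega\to0\qquad\text{for each }n.\tag{5.11}$$

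Along any sequence $r\to\infty$, regularity makes the densities of $\omega\Gamma_r$ tight and uniformly integrable. By the Dunford–Pettis theorem, a subsequence of the $\Gamma_r$ converges weakly in $L^1(\omega\,dy)$ to a measure $\mu$. Since $Q_*$ acts boundedly on this space, (5.11) gives $\mu Q_*=\mu$. The moment bounds pass to the limit, and $\mu(\|y\|>1)=1$. By Lemma 5.6, $\mu=\mu_\kappa$.

We next strengthen weak convergence to norm convergence. By (5.11), it suffices to show that $\|(\Gamma_r-\mu_\kappa)Q_*^\ell\|_\omega\to0$. Let $\psi(y,y')$ be the density of $Q_*^\ell(y,\cdot)$, and put $\psi_K=\min(\psi,K)1_{\{y,y'\in D_{1/K}\}}$.

With $\psi_K$ in place of $\psi$, the image density tends to 0 pointwise and boundedly on $D_{1/K}$, and hence in norm. The ratio $\|\psi(y,\cdot)-\psi_K(y,\cdot)\|_\omega/\omega(y)$ is bounded and decreases to 0 a.e. as $K\to\infty$. By regularity, its contribution is uniformly small for large $K$. Thus

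$$\|\Gamma_r-\mu_\kappa\|_\omega\to0.\tag{5.12}$$

Restrict to $\|y\|>1$ and apply Lemma 5.2(ii) to obtain (ii).

(iii) Put $W=Q^kH$. Stationarity gives $E(W(X_0);\|X_0\|\le r)=E(W(X_1);\|X_1\|\le r)$. Therefore
$$F(r)=E\Big(H(X_{k+1})\big(1_{\{\|X_0\|\le r\}}-1_{\{\|X_1\|\le r\}}\big)\Big).$$
So $F(r)/(r^\kappa\bar\Gamma(r))$ is the integral of
$$J=H(Y_{k+1})\big(1_{\{\|Y_0\|\le1\}}-1_{\{\|Y_1\|\le1\}}\big)$$
over paths of $Q_r$ with initial measure $\Gamma_r$.

Given $Y_1$, the mean of $H(Y_{k+1})$ is at most $C(\|Y_1\|+1/r)^\kappa$. If $\|Y_0\|>1$, only $\|Y_1\|\le1$ contributes. If $\|Y_0\|\le1$, only $\|Y_1\|>1$ contributes, and there the exponent $\kappa$ may be raised to $s_2$. In both cases $E(|J|\mid Y_0)\le C\omega_r(Y_0)$, and the same bound holds under $Q_*$. For $Y_0\in D_\delta$, $J$ has a bounded moment of order $s_2/\kappa>1$.

By (5.9), (5.12) and Lemma 5.2(ii), we may therefore replace $(\Gamma_r,Q_r)$ by $(\mu_\kappa,Q_*)$ in the limit. Since $Q_*H=H$ a.e., the limit is
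$$\kappa\int E_\theta\Big(H(X_1^*)\int_0^\infty\big(1_{\{u\le1\}}-1_{\{u\|X_1^*\|\le1\}}\big)\frac{du}u\Big)\nu_\kappa(d\theta).$$
The inner integral is $\log\|X_1^*\|$, so (5.8) proves (3.2).

Under the additional hypothesis, for large $r$ and $r\le r'\le2r$,
$$|F(r')-F(r)|\le(2r)^\kappa\Delta(r)\bar\Gamma(r)\le C\Delta(r)F(r).$$
Since $\sum_j\Delta(2^j)<\infty$ and $F$ is eventually positive, $F$ has a positive finite limit. □

PROOF OF THEOREM 3.4. We have $\sigma^2<\infty$ by (5.1) and Lemma 5.1. It is positive because $\phi$ is bounded while $\|X_1^*\|$ is not.

Let $U$ be $Q^kG$ plus a constant chosen so that $U\ge1$. By the same bounds, $U(x)-\log(1+\|x\|)$ is bounded. For fixed $N=\ell+n$, the increment $I_N=U(X_N)-U(x)$ satisfies $\sup_xE_x\exp(\eta|I_N|)<\infty$.

The function $QU-U$ is bounded, and $E_xI_N=\sum_{j<N}Q^j(QU-U)(x)$. For fixed $j$, the probability that $|\log(\|X_j\|/\|x\|)|>\sqrt{\log\|x\|}$ is $o(1/\log\|x\|)$. So the limit points of $U(x)E_xI_N$ lie in $[Nc_-,Nc_+]$.

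By (5.5), $G(X_t^*)$ is a martingale. Theorem 3.1 then gives $Q_*^nG^2=G^2+n\sigma^2+O(1)$, uniformly in $n$. For large $\|x\|$, the $L^2$ distance between $I_N$ and $G(X_N/\|x\|)$ is bounded independently of $N$. By (5.4), it follows that
$$\limsup_{\|x\|\to\infty}|E_xI_N^2-N\sigma^2|\le C\sqrt N .$$

For nonzero $\alpha\le2$, use Taylor's formula on $|I_N|\le U(x)/2$ and the exponential moment elsewhere. This gives
$$Q^NU^\alpha-U^\alpha=\alpha U^{\alpha-2}\Big(U\,E_xI_N+\frac{\alpha-1}2E_xI_N^2+o(1)\Big).$$
The limit points of the bracket, divided by $N$, lie between $c_-+(\alpha-1)\sigma^2/2$ and $c_++(\alpha-1)\sigma^2/2$, up to $O(N^{-1/2})$. In each case below we choose $\alpha$ and then take $N$ large.

If $2c_+<-\sigma^2$, then $\alpha=2$ gives positive recurrence. If $2c_->\sigma^2$, then $\alpha<0$ close to 0 gives transience. If $2c_+<\sigma^2$, then $\alpha>0$ close to 0 gives recurrence.

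It remains to exclude a stationary distribution when $2c_->-\sigma^2$. Choose $\alpha<2$ close to 2. For large $R$, we have $Q^NU^\alpha\ge U^\alpha$ and $Q^NU^2\le U^2+C$ on $\{U>R\}$. Let $\tau=\min\{j\ge1:U(X_{jN})\le R\}$.

If $\Gamma$ existed, Kac's formula would make $E_x\tau$ finite for a.e. $x\in\{U\le R\}$. Since $Q^N(x,\cdot)$ is equivalent to Lebesgue measure, it would then be finite for some $x$ with $U(x)>R$. For that $x$,
$$E_xU(X_{N(j\wedge\tau)})^2\le U(x)^2+CE_x\tau\qquad\text{for all }j.$$
So the submartingale $U(X_{N(j\wedge\tau)})^\alpha$ is uniformly integrable. Optional stopping gives $U(x)^\alpha\le R^\alpha$, a contradiction. □

PROOF OF COROLLARY 3.5. We may assume $\gamma\le\min(1,s_0)$. Let $r=\|x\|\ge1$, $Y=X_\ell/r$ and $w_r=|a_r-a^*|+|b_r-b^*|$. Let $\varepsilon(x)$ be the total variation distance between $Q^{\ell+1}(x,\cdot)$ and $Q^\ell Q_*(x,\cdot)$. Then $\varepsilon(x)\le E_xd_r(Y)$.

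For $\delta\le1$, let $A$ be the event that $\|Y\|\le1/\delta$ and $b(X_t)>\delta r$ for $m\le t\le\ell$. By B.4(iii) and (5.1), $P_x(A^c)\le C\delta^\gamma$. On $A$, the law of $Y$ has density at most $C\delta^{-p}$, and $d_r(Y)\le C(w_r(Y)/\delta)^\gamma$ by B.4(i). By scaling and B.4(ii),
$$\int_{B_{1/\delta}}w_r\,dy=\delta^{-p-1}\int_{B_1}w_{r/\delta}\,dy\le C\delta^{-p-1}r^{-\gamma}.$$
Jensen's inequality gives $\varepsilon(x)\le C\delta^\gamma+C(\delta^{-2p-2}r^{-\gamma})^\gamma$. With $\delta=r^{-\gamma/(2p+3)}$, we see that $\varepsilon(x)$ is bounded by a negative power of $\|x\|$.

Take $k=\ell$, and note that $Q^\ell(x,\cdot)$ has a density. If $\rho=1$, then (5.5) and the Cauchy–Schwarz inequality give
$$E_x\big(G(X_{\ell+1})-G(X_\ell)\big)=(Q^{\ell+1}-Q^\ell Q_*)(G-\log r)(x)=O(\varepsilon(x)^{1/2}).$$
So $c_\pm=0$ and the chain is null recurrent.

If $\rho<1$ and (3.1) holds, then $Q_*H=H$ and Hölder's inequality bound the integrand of (3.2) by $C\|x\|^\kappa\varepsilon(x)^{1-\kappa/s_2}$. So Theorem 3.3(iii) applies. The remaining claims are in Theorem 3.2. □

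PROOF OF EXAMPLE 4.3. Here $b^*(x)=|x|$ and $\Lambda(s)=E|e_1|^s$. This is less than 1 for $0<s<1$ and infinite for $s>1$, so $\kappa=1$.

Fix a large $n$, and write $L=L_n$, $u=u_n$ and $s=1+L^{-1/3}$. Since $b\ge1$, we have $\bar\Gamma(u)\ge q_n$.

Call an error *ordinary* if it is not drawn from a uniform component of index at least $n$. Since $(2u_{n-1})^{s-1}=1+O(L^{-1/12})$,
$$E(|e_1|^s;\ e_1\text{ ordinary})\le1+O(L^{-1/12}).$$
For $|x|\le u^3$ we also have $b(x)^s\le1+(1-1/(2\log L))|x|^s$.

Consider the stationary chain. Let $A_t$ be the event that $e_1,\dots,e_t$ are ordinary and $|\xi_0|,\dots,|\xi_t|\le u^3$. Put $m_t=E(|\xi_t|^s;A_t)$. Then $m_0\le u^6$ and
$$m_{t+1}\le2+\Big(1-\frac1{4\log L}\Big)m_t .$$
At $t=L^2$ this gives $m_t=O(\log L)$. Theorem 3.3(i) gives $\bar\Gamma(u^3)=O(u^{-2})$, so $P(A_t^c)=O(L^2q_n)$.

Let $r=q_n^{-1/s}$. By Markov's inequality,
$$\bar\Gamma(r)=O(L^2q_n)=O(L^2)\,\bar\Gamma(u),\qquad\text{while}\qquad\log(u/r)\sim L^{2/3}.$$
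If $\bar\Gamma$ were regularly varying, its exponent would be $-1$ by Theorem 3.3(i). Potter's bounds would then give $\bar\Gamma(r)/\bar\Gamma(u)\ge c(u/r)^{1/2}$, which is impossible for large $n$. □
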